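\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\d{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\Cset{\mathbb{C}}
\def\Nset{\mathbb{N}}
\def\Qset{\mathbb{Q}}
\def\Rset{\mathbb{R}}
\def\K{\mathcal{K}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\div{\operatorname{div}}
\def\epsilon{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp nonintegrability criteria]{Sharp criteria for nonintegrability near fold-Hopf and double-Hopf equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly which quadratic normal forms at a fold-Hopf equilibrium, and which cubic normal forms at a double-Hopf equilibrium without strong resonance, force a system to be analytically nonintegrable in the Bogoyavlenskij sense. This extends and corrects sufficient conditions of Yagasaki. We also solve the corresponding problem for meromorphic integrability, in every dimension and with no condition on the frequencies. The main tool for the latter is that integrability, with algebraic branching allowed, passes to invariant manifolds and to lowest-order terms. Under explicit nondegeneracy conditions we further characterize the analytically integrable systems themselves. The results are applied to the R\"ossler system and to coupled van der Pol oscillators.
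\end{abstract}
\maketitle

\section{Introduction}

We consider real-analytic systems
\begin{equation}
\dot x=f(x),\quad x\in\Rset^n,
\label{eqn:sys}
\end{equation}
with $f(0)=0$, and ask when they are integrable near the origin in the following sense \cite{B98}. Vector fields are regarded as derivations, and $X$ denotes the vector field of \eqref{eqn:sys}.

\begin{dfn}[Bogoyavlenskij]
\label{dfn:B}
The system \eqref{eqn:sys} is \emph{$(m,n-m)$-integrable}, or just \emph{integrable}, if there are vector fields $X_1=X,X_2,\dots,X_m$ and functions $F_1,\dots,F_{n-m}$ such that
\begin{enumerate}
\item[\rm(i)] the $X_i$ commute and are linearly independent almost everywhere;
\item[\rm(ii)] $X_iF_j=0$ for all $i,j$, and the $\d F_j$ are linearly independent almost everywhere.
\end{enumerate}
It is \emph{analytically} (resp.\ \emph{meromorphically}) integrable if these data are analytic (resp.\ meromorphic) in a neighborhood of the origin.
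\end{dfn}

Two kinds of equilibria concern us: (I) the fold-Hopf case, with $n=3$ and eigenvalues $0,\pm\ii\omega$, and (II) the double-Hopf case, with $n=4$ and eigenvalues $\pm\ii\omega_1,\pm\ii\omega_2$. Here $\omega,\omega_1,\omega_2>0$. Put $w_1=x_1+\ii x_2$ and $w_2=x_3+\ii x_4$. In case (I), a polynomial change of coordinates brings \eqref{eqn:sys} to
\begin{equation}
\dot w_1=\bigl(\ii\omega+(\alpha_1+\ii\alpha_2)x_3\bigr)w_1,\quad
\dot x_3=\alpha_3|w_1|^2+\alpha_4x_3^2
\label{eqn:I}
\end{equation}
with an error $O(|x|^3)$. In case (II), if there is no strong resonance, i.e.,
\begin{equation}
\omega_1/\omega_2\notin\{\tfrac13,\tfrac12,1,2,3\},
\label{eqn:weak}
\end{equation}
it can be brought to
\begin{equation}
\begin{split}
\dot w_1&=\bigl(\ii\omega_1+(\alpha_1+\ii\beta_1)|w_1|^2+(\alpha_2+\ii\beta_2)|w_2|^2\bigr)w_1,\\
\dot w_2&=\bigl(\ii\omega_2+(\alpha_3+\ii\beta_3)|w_1|^2+(\alpha_4+\ii\beta_4)|w_2|^2\bigr)w_2
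\end{split}
\label{eqn:II}
\end{equation}
with an error $O(|x|^4)$; see \cite{K04}. The $\alpha_j,\beta_j$ are real. Whenever a system takes one of these forms with the stated error, we say that it \emph{has the truncation} \eqref{eqn:I} or \eqref{eqn:II}. To \emph{interchange the oscillators} in \eqref{eqn:II} is to swap $\omega_1,\omega_2$ and reverse the order of the $\alpha_j$ and of the $\beta_j$. We write $\Nset=\{1,2,\dots\}$.

Our first two theorems give the exact range in which the truncation rules out analytic integrability.

\begin{thm}
\label{thm:1}
If a system with the truncation \eqref{eqn:I} is analytically integrable, then
\begin{equation}
\alpha_1\alpha_3=0,\quad\text{or}\quad \alpha_4=2\alpha_1,\quad\text{or}\quad
\alpha_4/\alpha_1\in\Qset\cap(-\infty,0].
\label{eqn:A0}
\end{equation}
Conversely, under \eqref{eqn:A0} the system \eqref{eqn:I} is integrable with real polynomial data.
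\end{thm}

\begin{thm}
\label{thm:2}
Assume \eqref{eqn:weak}. If a system with the truncation \eqref{eqn:II} is analytically integrable, then one of the following holds, possibly after interchanging the oscillators:
\begin{enumerate}
\item[\rm(A1)] $(i+l)\alpha_1+j\alpha_3=i\alpha_2+(j+l)\alpha_4=0$ for some integers $i,j,l\ge0$, not all zero;
\item[\rm(A2)] $\alpha_2=0$ and $\alpha_3=-j\alpha_1$ for some integer $j\ge0$;
\item[\rm(A3)] $\alpha_1=\alpha_3=\beta_1=\beta_3=0$;
\item[\rm(A4)] $\alpha_1=\alpha_3=0$, $(\omega_1,\beta_1,\beta_2)=k(\omega_2,\beta_3,\beta_4)$ and $\alpha_2=(k+2j)\alpha_4$ for some $j,k\in\Nset$.
\end{enumerate}
Conversely, under any of these conditions the system \eqref{eqn:II} is integrable with real polynomial data.
\end{thm}

The next theorem allows poles, extra dimensions and arbitrary frequencies. In case (II) put
\begin{equation}
a=\frac{\alpha_4}{\alpha_4-\alpha_2},\quad
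b=\frac{\alpha_1}{\alpha_1-\alpha_3},\quad c=1-a-b.
\label{eqn:abc}
\end{equation}
A condition on one of these numbers includes the requirement that it be defined.

\begin{thm}
\label{thm:3}
Fix a system \eqref{eqn:I} or \eqref{eqn:II}, without assuming \eqref{eqn:weak}, and let $n_0$ be its dimension. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Some meromorphically integrable system \eqref{eqn:sys}, of any dimension $n\ge n_0$, has a smooth formal invariant manifold through the origin on which it has this truncation.
\item[\rm(b)] The fixed system is integrable with real rational data.
\item[\rm(c)] The fixed system is the restriction to a center manifold of a system of dimension $n_0+2$ that is integrable with real polynomial data.
\item[\rm(d)] In case {\rm(I)}, $\alpha_1\alpha_3=0$ or $\alpha_4/\alpha_1\in\Qset\setminus\{1\}$. In case {\rm(II)}, one of the following holds:
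\begin{enumerate}
\item[\rm(M1)] $a,b\in\Qset$;
\item[\rm(M2)] one of $a,b,c$ belongs to $\Nset$;
\item[\rm(M3)] $\alpha_1=\alpha_3=0$, or $\alpha_2=\alpha_4=0$, or $(\alpha_1,\alpha_2)=(\alpha_3,\alpha_4)$.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus, when (d) fails, the system is meromorphically nonintegrable whatever its higher-order terms and its other eigenvalues are. By (c), the list (d) cannot be shortened in this generality even for analytic integrability. When the truncation does not decide the question, we have the following.

\begin{thm}
\label{thm:4}
Suppose that \eqref{eqn:sys} has the truncation \eqref{eqn:I} with $\alpha_1\alpha_3(\alpha_4-2\alpha_1)\ne0$, or the truncation \eqref{eqn:II} with $\alpha_1\alpha_2\alpha_3\alpha_4\neq0$ and $\omega_1/\omega_2\notin\Qset$. Then it is analytically integrable if and only if it has a nonconstant formal first integral and is analytically conjugate to a Poincar\'e--Dulac normal form.
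\end{thm}

We do not settle the analytic problem in dimension four at strong resonances, nor classify the integrable systems outside the hypotheses of Theorem~\ref{thm:4}.

We turn to earlier work. The closest is that of Yagasaki \cite{Y22}, who considered real-analytic integrability for $n=3,4$ and $\omega_1/\omega_2\notin\Qset$. In the form restated in \cite{Y23}, his sufficient conditions for nonintegrability are as follows.
\begin{itemize}
\item Case (I): $\alpha_1\alpha_4>0$, or $\alpha_1\alpha_4<0$ with $\alpha_4/\alpha_1\notin\Qset$.
\item Case (II): $\alpha_1\ne\alpha_3$, $\alpha_2\ne\alpha_4$, and either one of $\alpha_1\alpha_3$, $\alpha_2\alpha_4$ is positive, or both are negative with $\alpha_1/\alpha_3,\alpha_2/\alpha_4\notin\Qset$.
\end{itemize}
Theorem~\ref{thm:2} contains the second statement. Theorem~\ref{thm:1} shows that the first needs two exceptions, $\alpha_3=0$ and $\alpha_4=2\alpha_1$, and that it has no others. For example, the three fields
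\[
(-x_2+x_1x_3,\ x_1+x_2x_3,\ x_1^2+x_2^2+2x_3^2),\quad
(-x_2,x_1,0),\quad (x_1^2+x_2^2)(x_1,x_2,2x_3)
\]
commute and are independent. The condition $\alpha_1\neq\alpha_3$, $\alpha_2\alpha_3\ne\alpha_1\alpha_4$ in the arXiv version of \cite{Y22} is also not sufficient, since $(\alpha_1,\dots,\alpha_4)=(1,2,-2,-1)$ satisfies (A1).

Meromorphic nonintegrability was studied by differential Galois theory in \cite{AY20,Y23}. Those papers treat particular polynomial normal forms near a whole invariant axis or plane, whereas Theorem~\ref{thm:3} treats arbitrary higher-order terms in an arbitrarily small neighborhood of the equilibrium. Integrability and centralizers of general normal forms are studied in \cite{Ya18,KWZ21}, first integrals for related singularities in \cite{AGR18,AGR22}, and commuting homogeneous planar fields in \cite{Al15}.

We use two known theorems, both only for Theorem~\ref{thm:4}.

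\begin{thm}[Zung \cite{Z02}]
\label{thm:Z}
An analytically integrable real or complex vector field is analytically conjugate, near an equilibrium, to a Poincar\'e--Dulac normal form.
\end{thm}

\begin{thm}[Mattei--Moussu \cite{MM80}]
\label{thm:MM}
A germ of holomorphic vector field at $0\in\Cset^2$ with a nonconstant formal first integral has a nonconstant holomorphic one.
\end{thm}

The passage to a homogeneous planar system follows the strategy of \cite{Y22}. It requires care, because independent commuting fields may have dependent lowest-order terms, and constant linear combinations, as used in \cite[Theorem~2.4]{Y22}, need not repair this. Our remedy combines the idea of Ziglin's lemma \cite{Zi82} with Ostrowski's theorem on primitives \cite{O46}. A result of a similar spirit for Galois groupoids is the specialization theorem of Casale and Davy \cite{CD22}.

Section~2 develops the reduction, and Section~3 analyzes the resulting planar systems. The main theorems are proved in Section~4. Section~5 treats the two examples of \cite{Y22}, and a computation for the first is given in Appendix~A.

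\section{Reduction to Planar Systems}

In this section we show that integrability survives the operations that lead from \eqref{eqn:sys} to a planar system.

\subsection{Integrability over a field}

A \emph{coordinate field} of dimension $n$ is a field $K$ of characteristic zero with commuting derivations $\partial_1,\dots,\partial_n$ and elements $x_1,\dots,x_n$ such that $\partial_ix_j=\delta_{ij}$. Vector fields are $K$-linear combinations of the $\partial_i$. Differential forms, $\d$ and brackets are defined by the usual formulas. Elements of $K$ are \emph{independent} if their differentials are linearly independent, and any $n$ independent elements may serve as coordinates. The derivations extend uniquely to algebraic extensions, and coefficientwise to $K((\epsilon))$.

A vector field $X$ is \emph{integrable over $K$} if, for some $m\ge0$, there are $m$ linearly independent commuting fields $X_i$ that commute with $X$, and $n-m$ independent elements killed by $X$ and all the $X_i$. Then $X=\sum c_iX_i$, where each $c_i$ is killed by all the $X_j$. So we may take $X_1=X$ if $X\ne0$.

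Let $k(X)$ be the kernel of $X$ in $K$, and $V(X)$ the space of vector fields that kill $k(X)$. It contains $X$ and is closed under brackets.

\begin{lem}
\label{lem:forms}
The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $X$ is integrable over $K$;
\item[\rm(b)] the dual of $V(X)$ is spanned by one-forms $\eta$ such that $\d\eta$ vanishes on $V(X)$ and $\eta(X)\in k(X)$;
\item[\rm(c)] $V(X)$ has a basis of commuting fields that commute with $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (a), choose $\eta_i$ with $\eta_i(X_j)=\delta_{ij}$. Then $\d\eta_i$ vanishes on the span of the $X_j$, which contains $V(X)$, and $\eta_i(X)=c_i\in k(X)$. Under (b), take the basis of $V(X)$ dual to a basis of such forms. It commutes, and $X$ has coefficients in $k(X)$ with respect to it. Under (c), add a maximal independent subset of $k(X)$.
\end{proof}

\subsection{Limits}

Let $t_1,\dots,t_n$ be coordinates of $K$ and $T_i=t_i+O(\epsilon)\in K[[\epsilon]]$. Taylor's formula
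\[
\sigma(g)=\sum_{\nu}\frac{1}{\nu!}\frac{\partial^{|\nu|}g}{\partial t^\nu}(T-t)^\nu\quad(g\in K),\qquad\sigma(\epsilon)=\epsilon,
\]
defines a continuous automorphism of $K((\epsilon))$, which we call a \emph{substitution}. By the chain rule, $\sigma^{-1}A\sigma$ is a vector field whenever $A$ is. Replacing fields $A$ by $\sigma^{-1}A\sigma$ and elements $F$ by $\sigma^{-1}F$ preserves brackets and independence. It does not change a field over $K[[\epsilon]]$ modulo $\epsilon$. The following is a version of Ziglin's lemma.

\begin{lem}
\label{lem:zig}
Let $F_1,\dots,F_r\in K((\epsilon))$ be independent. After finitely many substitutions, the span of the $\d F_i$ has a basis $\d t_1,\dots,\d t_r$ with $t_i\in K$.
\end{lem}

\begin{proof}
Suppose that $t_1,\dots,t_s$ have been found, with $s<r$. Choose $F=\sum\epsilon^jF^{(j)}$ among the $F_i$ independent of them, and let $j$ be the least index for which $F^{(j)}$ is independent of them. Put $t_{s+1}=F^{(j)}$ and $T=\sum_{l\ge j}\epsilon^{l-j}F^{(l)}$. Then $\d T$ lies in the span of the $\d F_i$. Complete $t_1,\dots,t_{s+1}$ to coordinates, and use the substitution that sends $t_{s+1}$ to $T$ and fixes the other coordinates.
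\end{proof}

The next lemma is a form of Ostrowski's theorem.

\begin{lem}
\label{lem:ost}
Let $X$ be a derivation of a purely transcendental extension $K(\ell_1,\dots,\ell_r)$ with $XK\subset K$ and $X\ell_i\in K$. Let $k$ be its kernel in $K$, and $\Lambda=K+\sum k\ell_i$.
\begin{enumerate}
\item[\rm(i)] The kernel of $X$ is generated, as a field, by its elements in $\Lambda$.
\item[\rm(ii)] If $X\tau=1$ has a solution, then it has one in $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Write an element as a reduced fraction $g=A/B$ of polynomials in some of the $\ell_i$, where one coefficient of top degree in $B$ is $1$. If $Xg\in K$, then $B$ divides $XB$, and comparing that coefficient gives $XB=0$.

After a $k$-linear change of the $\ell_i$ and translations by elements of $K$, we have $X\ell_i=0$ for $i\le s$, while the $X\ell_i$ with $i>s$ are linearly independent over $k$ modulo $XK$. A polynomial in $K[\ell_{s+1},\dots,\ell_r]$ killed by $X$ has degree zero. Otherwise, since $X$ commutes with the $\partial/\partial\ell_i$, there would be one of degree one, contrary to this independence. Let $K_1=K(\ell_{s+1},\dots,\ell_r)$. By the first paragraph, any $g\in K_1$ with $Xg\in K$ is a polynomial. Its derivatives $\partial g/\partial\ell_i$ are killed by $X$, so they lie in $k$ and $g\in\Lambda$. Also, the kernel of $X$ in $K_1$ is $k$.

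Now let $g=A/B$ with $A,B\in K_1[\ell_1,\dots,\ell_s]$ and $Xg\in\{0,1\}$. Then $XB=0$ and $XA=(Xg)B$, where $X$ acts on the coefficients only. If $Xg=0$, then $A,B\in k[\ell_1,\dots,\ell_s]$. If $Xg=1$, then a coefficient of $A$ solves $X\tau=1$ in $K_1$.
\end{proof}

\begin{prop}
\label{prop:lim}
Let $X=X^{(0)}+\epsilon X^{(1)}+\cdots$, where the $X^{(j)}$ are vector fields over $K$. If $X$ is integrable over $K((\epsilon))$, then $X^{(0)}$ is integrable over $K$.
\end{prop}

\begin{proof}
Assume that $X^{(0)}\ne0$ and $X_1=X$. By Lemma~\ref{lem:zig} we may suppose that the $n-m$ first integrals lie in $K$. Complete them to coordinates and discard the corresponding $n-m$ derivations. This reduces the problem to the case $m=n$.

The forms $\eta_i=\sum\epsilon^j\eta_i^{(j)}$ dual to the $X_i$ are then closed, and so is each $\eta_i^{(j)}$. For every $\eta_i^{(j)}$ that is not exact over $K$, adjoin an indeterminate $\ell$ with $\d\ell=\eta_i^{(j)}$. We obtain a coordinate field $\tilde K$ and independent $T_1,\dots,T_n\in\tilde K((\epsilon))$ with $\d T_i=\eta_i$. Thus $XT_1=1$ and $XT_i=0$ for $i\ge2$.

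Apply Lemma~\ref{lem:zig} over $\tilde K$ to $T_2,\dots,T_n$. After the substitutions there are coordinates $t_1,\dots,t_n$ of $\tilde K$ in which $X=g\,\partial/\partial t_1$, with $g$ a unit of $\tilde K[[\epsilon]]$. Since $\partial T_1/\partial t_1=1/g$, the coefficient $\tau$ of $\epsilon^0$ in $T_1$ satisfies $X^{(0)}\tau=1$. Moreover $X^{(0)}t_i=0$ for $i\ge2$.

These elements involve only finitely many indeterminates $\ell_1,\dots,\ell_r$, so Lemma~\ref{lem:ost} applies to $X^{(0)}$. To each $\lambda=h+\sum c_i\ell_i\in\Lambda$ with $X^{(0)}\lambda\in\{0,1\}$ attach the form $\eta_\lambda=\d h+\sum c_i\,\d\ell_i$, which is defined over $K$. On $V=V(X^{(0)})$ we have $\d\eta_\lambda=0$ and $\eta_\lambda=\d\lambda$. If $A\in V$ is annihilated by all the $\eta_\lambda$, then $A$ kills $t_2,\dots,t_n$ by Lemma~\ref{lem:ost}(i), so it is a multiple of $X^{(0)}$. By Lemma~\ref{lem:ost}(ii) it is zero. Hence Lemma~\ref{lem:forms}(b) holds.
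\end{proof}

\begin{rmk}
\label{rmk:time}
For $m=n$ and $X^{(0)}\neq0$, the proof gives an identity
\[
1=X^{(0)}h+\sum c_i\,\zeta_i(X^{(0)}),\qquad h\in K,\quad c_i\in k(X^{(0)}),
\]
in which the $\zeta_i$ are among the nonexact forms $\eta_i^{(j)}$.
\end{rmk}

\subsection{Quotients and invariant manifolds}

\begin{prop}
\label{prop:quot}
Let $K'$ be an algebraically closed coordinate field with coordinates $x$, and let $K$ be the algebraic closure of $K'(y_1,\dots,y_l)$, with coordinates $(x,y)$. Let $X=X'+\sum g_j\,\partial/\partial y_j$, where $X'$ is a vector field over $K'$. If $X$ is integrable over $K$, then $X'$ is integrable over $K'$.
\end{prop}

\begin{proof}
Put $k=k(X)$ and $k'=k\cap K'$. Applying $X$ to a shortest $K'$-linear relation among elements of $k$, with one coefficient equal to $1$, shows that its coefficients lie in $k'$. Hence a transcendence basis $z_1,\dots,z_s$ of $k/k'$ extends to a transcendence basis $z_1,\dots,z_l$ of $K/K'$. In the coordinates $(x,z)$,
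\[
V(X)=(K\otimes V(X'))\oplus W,\qquad W=\operatorname{span}\{\partial/\partial z_j\mid j>s\}.
\]
Here $W$ consists of the fields in $V(X)$ that kill $x$, so $[X,W]\subset W$.

Let $X_1,\dots,X_m$ be a basis as in Lemma~\ref{lem:forms}(c), and take the reduced echelon basis of $W$ relative to it. For a member $A=\sum c_iX_i$ of this basis, $[X,A]=\sum(Xc_i)X_i$ lies in $W$ and has zero pivot entries. Hence all $c_i\in k$. A change of basis over $k$ preserves commutativity, so we may assume that $X_{p+1},\dots,X_m$ span $W$.

For $B\in\{X,X_1,\dots,X_p\}$, the elements $Bx_j$ are killed by $W$, because this basis of $W$ commutes with $B$ and kills $x_j$. It follows that the projections $\sum_j(Bx_j)\,\partial/\partial x_j$ commute with each other. They are $X'$ and a basis of $K\otimes V(X')$. Thus $X'$ is integrable over $K$ equipped with the derivations $\partial/\partial x_j$ alone, the $z_j$ being constants.

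Let $K''$ be the algebraic closure of $K'(z_1,\dots,z_{l-1})$. The data of integrability lie in a finite extension of $K''(z_l)$. By Puiseux's theorem this embeds in $K''((\epsilon))$, with $z_l$ a power of $\epsilon$. The embedding respects the derivations, by uniqueness of their extension. By Proposition~\ref{prop:lim}, $X'$ is integrable over $K''$. Repeating this removes all the $z_j$.
\end{proof}

Let $\K_n$ be the algebraic closure of the fraction field of $\Cset[[x_1,\dots,x_n]]$. Meromorphic integrability implies integrability over $\K_n$, and the latter is invariant under formal changes of coordinates.

\begin{thm}
\label{thm:red}
Let $X$ be a formal vector field with $X(0)=0$.
\begin{enumerate}
\item[\rm(i)] If $X$ is integrable over $\K_n$, then its restriction to any smooth formal invariant manifold of dimension $n'$ through the origin is integrable over $\K_{n'}$.
\item[\rm(ii)] If $X$ is integrable over $\K_n$, then its lowest-order homogeneous part is integrable over the algebraic closure of $\Cset(x)$.
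\item[\rm(iii)] Let $X=S+N$, where $S$ is linear and diagonalizable, $N=O(|x|^2)$ and $[S,N]=0$. Then $S$ kills every first integral of $X$ in $\K_n$, and commutes with every field over $\K_n$ that commutes with $X$. In particular, if $X$ is integrable over $\K_n$, then so is $N$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take coordinates $(x,y)$ in which the manifold is $y=0$, and let $K$ be the algebraic closure of $\K_{n'}(y)$. The map $g(x,y)\mapsto g(x,\epsilon y)$ embeds the fraction field of $\Cset[[x,y]]$ in $K((\epsilon))$. It extends to any finite extension after a root of $\epsilon$ is adjoined. Under it, $\partial/\partial y_j$ corresponds to $\epsilon^{-1}\partial/\partial y_j$, and $X$ becomes
\[
X|_{y=0}+\sum A_{ij}(x)y_j\,\partial/\partial y_i+O(\epsilon).
\]
Apply Propositions~\ref{prop:lim} and \ref{prop:quot}.

(ii) Use $g(x)\mapsto g(\epsilon x)$ in the same way, divide the field by a power of $\epsilon$, and apply Proposition~\ref{prop:lim}.

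(iii) For quotients of power series this is due to Walcher and Zung \cite{W00,Z25}; we recall the argument. If $g/h$ is a first integral in lowest terms, then $Xg=\kappa g$ and $Xh=\kappa h$ for a power series $\kappa$. On each jet space, $X$ is invertible on the eigenspaces of $S$ with nonzero eigenvalue. So $\kappa=\kappa_0+X\phi$ with $S\kappa_0=0$ and $\phi(0)=0$. Both $e^{-\phi}g$ and $e^{-\phi}h$ are killed by $X-\kappa_0$. The semisimple part of this operator on each jet space is $S-\kappa_0(0)$, which therefore kills both. Hence $S(g/h)=0$.

For a first integral in $\K_n$, apply this to the coefficients of its minimal polynomial. For a commuting field $Z$, apply it, as in \cite{AZ10}, to the cotangent lift of $X$ and its first integral $\sum p_iZx_i$, where the $p_i$ are the momenta. The last assertion follows because $N=X-S$.
\end{proof}

\section{Planar Vector Fields}

We now study the planar quotients of \eqref{eqn:I} and \eqref{eqn:II}. Put $u=|w_1|^2$, and put $v=x_3$ in case (I) and $v=|w_2|^2$ in case (II). Let
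\[
\Theta_j=\ii(w_j\partial_{w_j}-\bar w_j\partial_{\bar w_j}),\qquad
u\partial_u=\tfrac12(w_1\partial_{w_1}+\bar w_1\partial_{\bar w_1}),
\]
and define $v\partial_v$ likewise in case (II). Only $\Theta_1$ occurs in case (I). The truncation is $S+N_0$, where $S$ is its linear part. In case (I),
\begin{gather*}
N_0=Y_0+\alpha_2v\Theta_1,\quad Y_0=2\alpha_1uv\partial_u+Q\partial_v,\quad Q=\alpha_3u+\alpha_4v^2,\\
E=2u\partial_u+v\partial_v,\quad L=Q-\alpha_1v^2,\quad Y_0L=2\alpha_4vL.
\end{gather*}
In case (II), with $P=\alpha_1u+\alpha_2v$, $Q=\alpha_3u+\alpha_4v$, $p=\alpha_3-\alpha_1$ and $q=\alpha_4-\alpha_2$,
\begin{gather*}
N_0=Y_0+(\beta_1u+\beta_2v)\Theta_1+(\beta_3u+\beta_4v)\Theta_2,\quad Y_0=2Pu\partial_u+2Qv\partial_v,\\
E=u\partial_u+v\partial_v,\quad L=Q-P=pu+qv,\quad Y_0L=2(\alpha_1u+\alpha_4v)L.
\end{gather*}
The \emph{degree} of a homogeneous function, field or form is its eigenvalue under $E$. Thus $N_0$ has degree $1$, and in case (II) each $x_j$ has degree $\frac12$.

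In the plane, $\det(E,Y_0)$ is $2uL$ in case (I) and $2uvL$ in case (II). If $L\ne0$, then $E$, $N_0$ and the $\Theta_j$ form a frame. Since $[E,N_0]=N_0$, a field
\begin{equation}
Z=\varphi E+\psi N_0+\sum\chi_j\Theta_j
\label{eqn:Z}
\end{equation}
commutes with $N_0$ if and only if
\begin{equation}
N_0\varphi=0,\qquad N_0\psi=\varphi,\qquad N_0\chi_j=0.
\label{eqn:comm}
\end{equation}
This leads us to call $T\in\Cset(u,v)$ a \emph{time function} if $Y_0T=1$. Rational functions have Laurent expansions in homogeneous terms. So if a time function exists, there is one of degree $-1$, and if a nonconstant rational first integral exists, there is a homogeneous one.

In case (I) with $\alpha_3\ne0$ and $\alpha_1\ne\alpha_4$, put $a=\alpha_4/(\alpha_4-\alpha_1)$ and $b=c=(1-a)/2$. In this case, and in case (II) with $pq\ne0$, the field $Y_0$ has the multivalued first integral of degree one
\[
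H=u^{a/2}L^c\quad\text{in case (I)},\qquad H=u^av^bL^c\quad\text{in case (II)}.
\]
Every first integral of degree $d$ is a constant multiple of $H^d$, because $E$ and $Y_0$ are independent.

\begin{lem}
\label{lem:time}
Let ``integral'' mean a nonconstant rational first integral of $Y_0$.
\begin{enumerate}
\item[\rm(i)] In case {\rm(I)}, let $\alpha_1\alpha_3\ne0$. If $\alpha_1=\alpha_4$, there is neither an integral nor a time function. Otherwise there is an integral if and only if $a\in\Qset$, and a time function only if $a$ or $c$ is in $\Nset$.
\item[\rm(ii)] In case {\rm(II)} with $pq\ne0$, there is an integral if and only if $a,b\in\Qset$, and a time function only if {\rm(M2)} holds.
\item[\rm(iii)] In case {\rm(II)} with $p=0$ and $q\alpha_1\ne0$, there is no integral, and there is a time function only if $a\in\Nset$.
\item[\rm(iv)] Under {\rm(M2)} there is an integral or a time function.
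\end{enumerate}
\end{lem}

\begin{proof}
When $H$ is defined, the claims about integrals follow from its form.

In case (I), put $r=\sqrt u$ and $s=v/r$. A homogeneous rational function is $r^dR(s)$ with $R$ rational, and
\[
Y_0(r^dR)=r^{d+1}\bigl((\alpha_3+(\alpha_4-\alpha_1)s^2)R'+d\alpha_1sR\bigr).
\]
Suppose that the bracket equals $0$ or $1$. If $\alpha_1=\alpha_4$, then $R$ has no poles, and its leading term shows that $d=0$ or $R=0$. This proves the first claim of (i). Now let $\alpha_1\ne\alpha_4$, let $d=-1$, and let the bracket equal $1$. A pole of $R$ must be a root of the coefficient of $R'$, and cancellation of the most singular terms forces its order to be $c$. If $R$ is a polynomial of degree $j$, cancellation of the leading terms gives $a=j+1$.

In case (II), put $s=v/u$. Then
\[
Y_0(u^dR)=2u^{d+1}\bigl(s(p+qs)R'+d(\alpha_1+\alpha_2s)R\bigr).
\]
So $R/(2u)$ is a time function if and only if
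\begin{equation}
DR:=s(p+qs)R'-(\alpha_1+\alpha_2s)R=1.
\label{eqn:D}
\end{equation}
If $pq\ne0$, the same comparisons show that $R$ can only have a pole of order $b$ at $0$ and a pole of order $c$ at $-p/q$, and that $a=j+1$ if $R$ is a polynomial of degree $j$. This proves (ii).

In (iii), for $d\ne0$ the term $d\alpha_1R$ dominates at $s=0$. Hence there is no integral and any solution of \eqref{eqn:D} is a polynomial, so that $a\in\Nset$.

For (iv), suppose there is no integral. Then $D$ is injective. If $a\in\Nset$, it maps the polynomials of degree less than $a$ into themselves. If $b\in\Nset$, it maps the span of $s^{-1},\dots,s^{-b}$ into that of $1,\dots,s^{1-b}$. If $c\in\Nset$, the same holds with $s+p/q$ and $c$ in place of $s$ and $b$. In each case the dimensions agree, so $1$ is in the image.
\end{proof}

\begin{prop}
\label{prop:plane}
If $Y_0$ is integrable over the algebraic closure of $\Cset(u,v)$, then condition {\rm(d)} of Theorem~\ref{thm:3} holds. Conversely, {\rm(d)} implies that $S+N_0$ is integrable with real rational data.
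\end{prop}

\begin{proof}
Condition (d) is equivalent to the existence of an integral or a time function. This follows from Lemma~\ref{lem:time}, interchange of the oscillators, and the following remarks on the remaining cases. In case (I), $u$ is an integral if $\alpha_1=0$. In case (II), $v/u$ is an integral if $p=q=0$. If $\alpha_3=0$ in case (I), or $\alpha_1=\alpha_3=0$ in case (II), then $Y_0v$ is a multiple of $v^2$, so $v$ is an integral or a multiple of $1/v$ is a time function.

Suppose that $Y_0$ is integrable and has no integral. Then $L\ne0$. Minimal polynomials show that there is no nonconstant algebraic first integral either. So $Y_0$ commutes with some $\varphi E+\psi Y_0$ with $\varphi\ne0$, and $Y_0(\psi/\varphi)=1$ as in \eqref{eqn:comm}. The trace of $\psi/\varphi$, divided by the degree of the field extension, is a time function.

Conversely, an integral $F$ or a time function $T$ may be chosen real. If $Y_0=0$, use the first integrals $u,v$ and the field $S+N_0$, together with $\Theta_1$ in case (II). Otherwise use $S+N_0$, the $\Theta_j$, and either the first integral $F$ or, if there is none, the field $E+TN_0$.
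\end{proof}

\section{Proofs of the Main Theorems}

A system with the truncation $S+N_0$ is formally conjugate to a normal form $S+N$, where $[S,N]=0$ and $N=N_0+\text{(higher-order terms)}$. We use such coordinates throughout. We begin with Theorem~\ref{thm:3}, which follows most directly from the previous sections.

\subsection{Proof of Theorem~\ref{thm:3}}

Assume (a). By parts (i), (iii) and (ii) of Theorem~\ref{thm:red}, in this order, $N_0$ is integrable over the algebraic closure of $\Cset(x)$; this is trivial if $N_0=0$. Apply Proposition~\ref{prop:quot} in the coordinates $(u,v,x_1)$ or $(u,v,x_1,x_3)$. Then $Y_0$ is integrable over the algebraic closure of $\Cset(u,v)$. Proposition~\ref{prop:plane} gives (d), and shows that (d) implies (b). Clearly (c) implies (a).

Assume (b), with data $X_1=S+N_0,X_2,\dots,X_m$ and $F_j$. Let $\Delta$ be their real least common denominator. Each irreducible factor $g$ of $\Delta$ divides $X_1g$. Otherwise $X_1$ would raise the order of every pole along $g=0$, which contradicts $X_1F_j=0$ or $X_1(X_ix_l)=X_i(X_1x_l)$. Thus $X_1\Delta=\kappa\Delta$ for a real polynomial $\kappa$. The number $\kappa(0)$ is an eigenvalue of $S$ on polynomials, so it is purely imaginary and hence zero.

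Adjoin the equations
\[
\dot y_1=y_1,\qquad \dot y_2=-(1+\kappa(x))y_2.
\]
Then $y=0$ is a center manifold. Put
\[
I=y_1y_2\Delta,\quad B=y_1\partial_{y_1}-y_2\partial_{y_2},\quad
\hat X_i=X_i-(X_i\Delta/\Delta)\,y_2\partial_{y_2}.
\]
In the coordinates $(x,y_1,y_2\Delta)$ the enlarged system $\hat X_1+B$ is a direct product. So the fields $\hat X_1+B$, $B$, $I^2\hat X_i$ $(i\ge2)$ and the functions $I$, $IF_j$ satisfy Definition~\ref{dfn:B}. All are polynomial, which proves (c).
\qed

\subsection{Proof of Theorem~\ref{thm:1}}

We first prove the converse part. If $Y_0$ has a nonconstant polynomial first integral, argue as in Proposition~\ref{prop:plane}. This covers $\alpha_1=0$ (use $u$), $\alpha_3=\alpha_4=0$ (use $v$), and $\alpha_3\ne0$ with $i\alpha_1+l\alpha_4=0$ for integers $i\ge0$, $l\ge1$ (use $u^iL^l$). If $\alpha_3=0\ne\alpha_4$, use the fields $S+N_0$, $\Theta_1$ and $u\partial_u$. If $\alpha_4=2\alpha_1$ and $\alpha_1\alpha_3\ne0$, then
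\[
N_0=vM+\alpha_3u\partial_v,\qquad M=2\alpha_1(u\partial_u+v\partial_v)+\alpha_2\Theta_1.
\]
Both summands commute with $uM$, so we use $S+N_0$, $\Theta_1$ and $uM$.

Now let $S+N$ be integrable with formal power series data. Assume that $\alpha_1\alpha_3\ne0$ and that $\alpha_4/\alpha_1$ is not a nonpositive rational number. By Lemma~\ref{lem:time}(i) and the form of $H$, the field $Y_0$ has no nonconstant polynomial first integral. By Theorem~\ref{thm:red}(iii), a formal first integral of $S+N$ is a series in $u,v$, and its lowest nonconstant term would be such an integral. Hence $m=3$.

The lowest-order terms of constant combinations of $X_1,X_2,X_3$ span a three-dimensional space, and they commute with $\Theta_1$ and $N_0$. So some homogeneous polynomial field $Z$, of degree $d\ge-1$, commutes with $\Theta_1$ and $N_0$ and is not a constant combination of them. Write it as in \eqref{eqn:Z}. The functions
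\[
Z(u)/u=2\varphi+2\alpha_1v\psi,\qquad Z(v)=v\varphi+Q\psi
\]
are polynomials in $u,v$, and hence so is $L\varphi$.

If $\varphi=0$, then $\psi$ is a polynomial, since $v$ and $Q$ are coprime. Then so is $\chi_1$. By \eqref{eqn:comm} both are constant, contrary to the choice of $Z$. Thus $\varphi\ne0$, and $\psi/\varphi$ is a time function. By Lemma~\ref{lem:time}(i), $\alpha_1\ne\alpha_4$ and $a$ or $c$ is in $\Nset$.

If $d=0$, the planar part of $Z$ is $\lambda u\partial_u+\lambda'v\partial_v$. Its bracket with $Y_0$ is
\[
2\lambda'\alpha_1uv\partial_u+\bigl((\lambda-\lambda')\alpha_3u+\lambda'\alpha_4v^2\bigr)\partial_v,
\]
so $\lambda=\lambda'=0$ and $\varphi=0$. Hence $d\ne0$, and $\varphi$ is a multiple of $H^d$ that is not a polynomial. Therefore $\varphi$ is a multiple of $u^i/L$, with $d=2i-2$ and $i\ge2$. This gives $c=-1/d<0$ and $a=i/(i-1)$. So $i=a=2$, which means $\alpha_4=2\alpha_1$.
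\qed

\subsection{Proof of Theorem~\ref{thm:2}}

Write $N_0=uN_u+vN_v$, where
\begin{align*}
N_u&=2\alpha_1u\partial_u+2\alpha_3v\partial_v+\beta_1\Theta_1+\beta_3\Theta_2,\\
N_v&=2\alpha_2u\partial_u+2\alpha_4v\partial_v+\beta_2\Theta_1+\beta_4\Theta_2.
\end{align*}

We again begin with the converse part. Under (A1), either $u^iv^jL^l$ is a nonconstant first integral, or $L=0$ and $Y_0=0$. We then argue as in Proposition~\ref{prop:plane}. So suppose that (A1) fails. Then $\alpha_4\ne0$ in each of (A2)--(A4), and $\alpha_1\ne0$ in (A2).

Under (A2), the function $g=u^jv$ satisfies $N_ug=0$ and $N_vg=2\alpha_4g$, so $gN_v$ commutes with $N_0$. Under (A3), $u\partial_u$ commutes with $N_0$. In both cases we add this field to $S+N_0,\Theta_1,\Theta_2$.

Under (A4), put $h=w_2^kv^j$, $\Theta=k\Theta_1+\Theta_2$, and
\[
\Phi=\frac{w_1}{h},\qquad \vartheta=\arg w_2-\frac{\beta_3u}{2(\alpha_2-\alpha_4)v}.
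\]
In the coordinates $(\Phi,\bar\Phi,v,\vartheta)$ we have
\begin{gather*}
S+N_0=2\alpha_4v^2\partial_v+(\omega_2+\beta_4v)\partial_\vartheta,\qquad\partial_\vartheta=\Theta,\\
\partial_\Phi=h\,\partial_{w_1}+\frac{\beta_3\bar w_1h}{2(\alpha_2-\alpha_4)v}\,\Theta .
\end{gather*}
The last field is polynomial because $j\ge1$. We use $S+N_0$, $\Theta$, $\Re\partial_\Phi$ and $\Im\partial_\Phi$.

For the direct part, let $S+N$ be integrable with formal power series data. Assume that (A1) fails and that $N_u,N_v\ne0$, i.e., (A3) fails in both orders. We shall derive (A2) or (A4).

\medskip\noindent\emph{Step 1: first integrals.}
Call a function or field \emph{pure} if it is homogeneous and is an eigenvector of $\Theta_1$ and $\Theta_2$. The pair of eigenvalues is its \emph{weight}. Pure components of polynomial first integrals or commuting fields of $S$ and $N_0$ have the same property.

A pure rational function killed by $S$ has the form $G=Mg(u,v)$, where $M$ is $w_1^\mu\bar w_2^\nu$ or its conjugate, and $\mu\omega_1=\nu\omega_2$. By \eqref{eqn:weak},
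\begin{equation}
\mu=\nu=0,\qquad\text{or}\qquad\mu,\nu\ge1\ \text{ and }\ \mu+\nu\ge5.
\label{eqn:munu}
\end{equation}
It is a polynomial exactly when $g$ is. Suppose that $L\ne0$ and $N_0G=0$. Since $N_0M/M$ is a polynomial, each linear factor of $g$ defines an invariant line of $Y_0$, and so divides $uvL$. Up to a constant, therefore,
\begin{equation}
G=Mu^iv^jL^l,\qquad G\bar G=u^{\mu+2i}v^{\nu+2j}L^{2l},
\label{eqn:G}
\end{equation}
and $G\bar G$ is a first integral of $Y_0$. As (A1) fails, $S$ and $N_0$ have no nonconstant common polynomial first integral. This is also true if $L=0$, since then $Y_0=2PE\ne0$. By Theorem~\ref{thm:red}(iii), we conclude that $m=4$.

\medskip\noindent\emph{Step 2: the determinant.}
The fields $S$ and $N$ commute with the $X_i$, so they are constant combinations of them. Choose a basis $S,N,Z_1,Z_2$ of the $\Cset$-span of the $X_i$ whose lowest-order terms $S,N_0,Z_1^0,Z_2^0$ are linearly independent over $\Cset$. These terms commute. Let $0\le d_1\le d_2$ be the degrees of $Z_1^0,Z_2^0$.

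A linear field commuting with $S$ has the form $\lambda u\partial_u+\lambda'v\partial_v+\sum c_j\Theta_j$. Its bracket with $N_0$ is $\lambda uN_u+\lambda'vN_v$, which vanishes only if $\lambda=\lambda'=0$. Hence $d_2>0$.

The series $J=\det(S,N,Z_1,Z_2)\ne0$ satisfies $SJ=0$ and $NJ=(\div N)J$. Let $J_0$ be a nonzero pure component of its lowest-order term. Then
\[
SJ_0=0,\qquad N_0J_0=(\div N_0)J_0,\qquad \deg J_0\ge3+d_1+d_2>3.
\]
If $L=0$, then $\div N_0=6P$, whereas $\Re(N_0J_0/J_0)=2(\deg J_0)P$. This is impossible, so $L\ne0$.

Call a pure rational first integral $G$ of $S$ and $N_0$ \emph{admissible} if $\deg G>0$ and $uvLG$ is a polynomial. Such a $G$ is never a polynomial. The determinant of $E,N_0,\Theta_1,\Theta_2$ is a constant multiple of $uvL$, and it satisfies the same two equations as $J_0$. Hence
\begin{equation}
G_*=J_0/(uvL)\ \text{ is admissible},\qquad\deg G_*\ge d_1+d_2.
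\label{eqn:Gs}
\end{equation}
In particular $Y_0$ has the nonconstant rational first integral $G_*\bar G_*$. By Lemma~\ref{lem:time}(iii), either $pq\ne0$ or, after an interchange, $\alpha_1=\alpha_3=0$.

\medskip\noindent\emph{Step 3: commuting fields.}
Call a pure polynomial field \emph{extra} if it has positive degree, commutes with $S$ and $N_0$, and is not a constant multiple of $N_0$. Each $Z_i^0$ of positive degree has an extra component. An extra field has integer degree if its weight is zero, and degree at least $(\mu+\nu)/2-1\ge\frac32$ otherwise.

Write an extra field $Z$ as in \eqref{eqn:Z}. Then
\begin{equation}
Z(u)=u(\varphi+2P\psi),\qquad Z(v)=v(\varphi+2Q\psi),
\label{eqn:Zuv}
\end{equation}
so $uvL\varphi$ and $uvL\psi$ are polynomials. Put $G_Z=\varphi$ if $\varphi\ne0$, and $G_Z=\psi$ otherwise.

We claim that $G_Z$ is admissible. By \eqref{eqn:comm}, this can fail only if $\varphi=0$ and $\psi$ is zero or of degree zero. In the latter case $Z$ has degree one and thus weight zero, so $\psi$ is constant. In either case $\sum\chi_j\Theta_j$ is polynomial. Then the $\chi_j$ are polynomial first integrals of positive degree, so they vanish and $Z$ is not extra. This proves the claim. Note also that $\psi/\varphi$ is a time function when $\varphi\ne0$.

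\medskip\noindent\emph{Step 4: the case $\alpha_1=\alpha_3=0$.}
Here $L=qv$. By \eqref{eqn:G}, pure first integrals are Laurent monomials in $w_1,\bar w_1,w_2,\bar w_2$, and so are killed by both $N_u$ and $N_v$. Two of the same degree and weight are proportional. The monomial $G_*\bar G_*$ has one positive and one negative exponent in $u,v$, whence $\alpha_2\alpha_4>0$.

Let $Z$ be extra. By \eqref{eqn:comm}, $\psi=-\varphi/(2\alpha_4v)+\rho$ with $N_0\rho=0$. Thus
\[
Z=Z'-\frac{\varphi u}{2\alpha_4v}N_u+\rho uN_u+\rho vN_v,\qquad
Z'=\varphi\Bigl(E-\frac{N_v}{2\alpha_4}\Bigr)+\sum\chi_j\Theta_j.
\]
Each of the four terms is a Laurent monomial times a diagonal linear field. The monomials have $N_v$-eigenvalues $0$, $2(\alpha_2-\alpha_4)$, $2\alpha_2$ and $2\alpha_4$, so only the second and fourth can coincide. Terms with distinct monomials must be polynomial separately.

A nonzero term of this kind is polynomial in only two situations. Either its monomial is a polynomial, or the monomial has a single negative exponent, equal to $-1$, in a variable $\xi$, and the diagonal field is a multiple of $\xi\partial_\xi$. Neither $N_u$ nor $N_v+\text{const}\cdot N_u$ is such a multiple. Hence $\rho u$ and $\rho v$ are polynomials, and $\rho$ is constant. Subtracting $\rho N_0$ from $Z$, we may assume that $\rho=0$.

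By Step 3, $\varphi\ne0$ and $\varphi$ is not a polynomial. The second term shows that $\varphi u/v$ is a polynomial. Since $Z'(u)\ne0$, the first term shows that $\varphi$ has a single negative exponent, equal to $-1$. After conjugation, $\varphi$ is a multiple of $w_1^{-1}\bar w_1^{\,r}w_2^{e}\bar w_2^{\,j}$, with $r\ge0$ and $e,j\ge1$. The real part of $N_v\varphi/\varphi=0$ reads
\[
(r-1)\alpha_2+(e+j)\alpha_4=0,
\]
so $r=0$. Now $S\varphi=N_u\varphi=N_v\varphi=0$ is exactly (A4), with $k=e-j$.

\medskip\noindent\emph{Step 5: the case $pq\ne0$.}
For admissible $G$, the exponents in \eqref{eqn:G} satisfy $i,j,l\ge-1$ and
\begin{equation}
(\mu+2i,\ \nu+2j,\ 2l)=2(\deg G)(a,b,c).
\label{eqn:exp}
\end{equation}
One of $a,b,c$ is negative, since $G_*\bar G_*$ is not a polynomial.

Suppose first that some extra field $Z$ has weight zero. Then $Z(u)/u$ and $Z(v)/v$ are polynomials, and by \eqref{eqn:Zuv} so is $LG_Z$. Thus $G_Z$ is a multiple of $u^iv^j/L$ with $i,j\ge0$, and
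\[
(a,b,c)=(i,j,-1)/(i+j-1),\qquad i+j\ge2.
\]
As $c=(\alpha_1\alpha_4-\alpha_2\alpha_3)/(pq)\ne0$, the forms $P$ and $Q$ are coprime. If $\varphi$ were zero, \eqref{eqn:Zuv} would make $\psi$ a polynomial. So there is a time function, and by Lemma~\ref{lem:time}(ii) we may assume, after an interchange, that $a\in\Nset$. Then $j=1$ or $(i,j)=(2,0)$. In the latter case $b=\alpha_1=0$ and $c<0$. A solution $R$ of \eqref{eqn:D} is then a polynomial, so $DR$ vanishes at $s=0$, which is absurd. In the former case $a=1$ and $b=1/i$. This says $\alpha_2=0$ and $\alpha_3=(1-i)\alpha_1$, which is (A2).

Finally, suppose that no extra field has weight zero. Then $d_1>0$. Otherwise $S$ and $Z_1^0$ would span $\Theta_1,\Theta_2$, and $Z_2^0$ would be extra of weight zero. Extra components of $Z_1^0,Z_2^0$ give admissible $G_1,G_2$ of nonzero weight, with $\deg G_1\le d_1$ and $\deg G_2\le d_2$.

If $c<0$, then \eqref{eqn:exp} shows that all admissible functions have degree $-1/c$. This contradicts \eqref{eqn:Gs}. So $c\ge0$ and, after an interchange, $a<0$. Put $e=-1/(2a)$. For $G_1$ and $G_2$ we have $\mu\ge1$, hence $\mu=1$, $i=-1$, and the degree is $e$. For $G_*$ we have $\mu+2i\ge-2$, so $\deg G_*\le2e$. By \eqref{eqn:Gs}, $d_1=e=\deg G_1$. Thus $G_1$ is the coefficient $\varphi$ of its field, and a time function exists. So $b$ or $c$ is in $\Nset$.

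For $G_1$, \eqref{eqn:munu} gives $\nu\ge4$, so $2eb=\nu+2j\ge2$. Moreover $b+c=1+1/(2e)<2$, as $e=d_1\ge\frac32$. Hence one of $b,c$ equals $1$ and the other equals $1/(2e)$. By \eqref{eqn:exp} this means $\nu+2j=1$ or $2l=1$, and both are impossible.
\qed

\subsection{Proof of Theorem~\ref{thm:4}}

The key step is valid for meromorphic data.

\begin{prop}
\label{prop:n0}
Let \eqref{eqn:sys} have the truncation \eqref{eqn:I} with $\alpha_1\alpha_3\ne0$, or \eqref{eqn:II} with $\omega_1/\omega_2\notin\Qset$. Suppose that $a,b,c$ are defined and that none belongs to $\Nset$. Then \eqref{eqn:sys} is not meromorphically $(n,0)$-integrable.
\end{prop}

\begin{proof}
Suppose it is. Rational functions killed by $S$ belong to $\Cset(u,v)$. By Theorem~\ref{thm:red}(iii), the homogeneous terms of $X_iu$ and $X_iv$ therefore lie in $\Cset(u,v)$. So the $X_i$ project to commuting planar fields of rank two, one of which is the projection $Y=Y_0+\cdots$ of $S+N$.

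Rescale $(u,v)$ so that terms of degree $d$ acquire the factor $\epsilon^d$. Then $\epsilon^{-1}Y=Y_0+O(\epsilon)$ is integrable over $\Cset(u,v)((\epsilon))$ with $m=2$, and the forms $\eta_i^{(j)}$ in the proof of Proposition~\ref{prop:lim} are homogeneous. A closed form $\eta$ of degree $d\ne0$ is exact, since it equals $d^{-1}\d(\eta(E))$. So Remark~\ref{rmk:time} gives
\[
1=Y_0h+\sum c_i\,\zeta_i(Y_0),
\]
where the $\zeta_i$ have degree zero and the $c_i$ are rational first integrals.

Take the term of degree zero in this identity. The term of degree $-1$ in $c_i$ is a multiple of $H^{-1}$. It vanishes, because $H$ is not rational: its exponents add up to $\frac12$ in case (I), while in case (II) they add up to $1$ and none is in $\Nset$. Hence the term of degree $-1$ in $h$ is a time function, contrary to Lemma~\ref{lem:time}.
\end{proof}

Suppose now that the system in Theorem~\ref{thm:4} is analytically integrable. Theorem~\ref{thm:Z} gives the analytic conjugacy. In case (I), Theorem~\ref{thm:1} gives $\alpha_4/\alpha_1\le0$, so $a,b,c\in[0,1)$. In case (II), Theorem~\ref{thm:2} gives (A1). Since no $\alpha_j$ vanishes, $pq\ne0$ and $(a,b,c)=(i,j,l)/(i+j+l)$. None of these is $1$, for that would force $\alpha_2=0$, $\alpha_3=0$ or $\alpha_1=\alpha_4=0$. By Proposition~\ref{prop:n0}, $m<n$, so there is a nonconstant first integral.

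Conversely, an analytic normal form commutes with the $\Theta_j$ and projects to an analytic planar field $Y$. A formal first integral is a series in $u,v$, by Theorem~\ref{thm:red}(iii). Theorem~\ref{thm:MM} then yields a nonconstant holomorphic first integral of $Y$, and its real or imaginary part is a nonconstant real one. We conclude as at the end of the proof of Proposition~\ref{prop:plane}.
\qed

\section{Examples}

\subsection{R\"ossler system}

For $|\delta|<\sqrt2$, the system
\begin{equation}
\dot x_1=-x_2-x_3,\quad\dot x_2=x_1+\delta x_2,\quad\dot x_3=x_1+x_3(x_1-\delta)
\label{eqn:ros}
\end{equation}
has a fold-Hopf equilibrium at the origin, with $\omega^2=2-\delta^2$. Its real-analytic nonintegrability for $\delta^2\notin\Qset$ is stated in \cite[Proposition~5.1]{Y22}. See \cite{LV07,LS26} for other work on first integrals of the R\"ossler system. We remove the arithmetic condition and allow poles.

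\begin{prop}
For $0<|\delta|<\sqrt2$, the system \eqref{eqn:ros} is not meromorphically integrable near the origin. For $\delta=0$ it is analytically integrable.
\end{prop}

\begin{proof}
For $\delta=0$, the functions $(1+x_3)e^{-x_2}$ and $x_1^2+x_2^2+2(x_3-x_2)$ are first integrals.

Let $A=\delta^2\in(0,2)$. By Appendix~A, the normal form projects to $Y=\delta\omega^{-2}\hat Y_0+\delta\omega^{-4}\hat Y_1+\cdots$, where
\begin{equation}
\begin{split}
\hat Y_0&=-Auv\partial_u+(2u+v^2)\partial_v,\\
\hat Y_1&=(4A+1)u(\tfrac12u+v^2)\partial_u-\bigl((2A+5)u+(A+1)v^2\bigr)v\partial_v.
\end{split}
\label{eqn:Y01}
\end{equation}
Here $a=2/(A+2)$ and $b=c$ lie in $(0,1)$. By Proposition~\ref{prop:n0}, it suffices to exclude a nonconstant meromorphic first integral.

After subtracting a constant and rescaling, such an integral expands as $H^d(1+G+\cdots)$, with $d\ne0$ and $G\in\Cset(u,v)$ of degree one. Put $\hat L=4u+(A+2)v^2$. Then $\hat Y_0\hat L=2v\hat L$, and $H$ is a multiple of a power of $u^2\hat L^A$. The equation for $G$ says that $\hat L\,\hat Y_0G$ is a nonzero multiple of
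\begin{align*}
\Pi&=(A+2)^{-1}\hat L\,\hat Y_1\log(u^2\hat L^A)\\
&=(4A+1)(u+2v^2)(2u+v^2)-2Av^2\bigl((2A+5)u+(A+1)v^2\bigr).
\end{align*}
So $G$ can have poles only on the invariant curves $u=0$ and $\hat L=0$. The field $\hat Y_0$ preserves the order $j$ of a pole on either curve, since it multiplies the leading coefficient by $2j+1+jA$ or $-2j-(2j+1)A/2$, respectively. Hence $G=(g_1uv+g_2v^3)/\hat L$ with constants $g_1,g_2$, and
\[
\hat L\,\hat Y_0G=g_1\bigl(2u^2-(A+1)uv^2\bigr)+g_2(6uv^2+v^4).
\]
The linear functional with values $(A+1)/2$, $1$, $-6$ on $u^2$, $uv^2$, $v^4$ kills the right-hand side. Its value on $\Pi$ is $3(4A+1)(A-2)\ne0$, a contradiction.
\end{proof}

\subsection{Coupled van der Pol oscillators}

Consider
\begin{equation}
\ddot q_1+\mu_1q_1^2\dot q_1+q_1=\kappa_1q_2,\qquad
\ddot q_2+\mu_2q_2^2\dot q_2+\nu q_2=\kappa_2q_1,
\label{eqn:vdp}
\end{equation}
where $\mu_j,\kappa_j>0$ and $\kappa_1\kappa_2<\nu$. Let $\omega_1<\omega_2$ be the linear frequencies. In \cite[Proposition~5.2]{Y22} their ratio is assumed irrational, and further conditions are placed on the coefficients.

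\begin{prop}
If $\omega_2/\omega_1\notin\{2,3\}$, then \eqref{eqn:vdp} is not analytically integrable near the origin.
\end{prop}

\begin{proof}
Scaling $q_j$ by $\sqrt{\kappa_j}$ makes the coupling symmetric and replaces $\mu_j$ by $m_j=\mu_j\kappa_j$. A rotation through an angle $\theta$ with $\sin2\theta\ne0$ diagonalizes the linear part. Averaging the cubic terms, with $|w_j|$ the modal amplitudes, gives
\begin{gather*}
\alpha_1=-\tfrac18(m_1\cos^4\theta+m_2\sin^4\theta),\qquad
\alpha_4=-\tfrac18(m_1\sin^4\theta+m_2\cos^4\theta),\\
\alpha_2=\alpha_3=-\tfrac1{16}(m_1+m_2)\sin^22\theta.
\end{gather*}
All four are negative, so none of (A1)--(A4) holds, and Theorem~\ref{thm:2} applies.
\end{proof}

\appendix

\section{Derivation of \eqref{eqn:Y01}}

Put $\lambda=\delta+\ii\omega$, $\sigma=\delta+\lambda$ and $\gamma=-1/(\omega\lambda)^2$, so that $|\lambda|^2=2$. In the coordinates
\[
x=v(\delta,-1,1)+2\Re\bigl(w(\lambda,-\lambda^2/2,1)\bigr),
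\]
the system \eqref{eqn:ros} is $\dot v=g/\omega^2$, $\dot w=\ii\omega w+\gamma g$. Here $g=x_1x_3=\sum_{|k|\le2}g_k$, with
\[
g_0=\delta(v^2+2u),\quad g_1=\sigma vw,\quad g_2=\lambda w^2,\quad g_{-k}=\bar g_k,\quad u=|w|^2.
\]
The quadratic part of the vector field is the sum of the fields
\[
B_k=\omega^{-2}g_k\partial_v+\gamma g_{k+1}\partial_w+\bar\gamma g_{k-1}\partial_{\bar w},\qquad[S,B_k]=\ii k\omega B_k.
\]
Thus $N_0=B_0$. Since $\gamma\sigma=(-\delta^3+\ii\omega(A+1))/(2\omega^2)$, this gives $\hat Y_0$.

The Lie transform generated by $\sum_{k\ne0}B_k/(\ii k\omega)$ removes the other quadratic terms. It leaves the resonant cubic part
\[
N_1=\sum_{k>0}\frac{[B_k,B_{-k}]}{\ii k\omega}=\sum_{k\ne0}\frac{B_kB_{-k}}{\ii k\omega}.
\]
We need the identities
\[
\Im(\sigma\lambda)=3\delta\omega,\qquad\gamma\lambda=-\frac{\bar\lambda}{2\omega^2},\qquad
\Im(\gamma^2\lambda)=\frac{1-2A}{4\omega^3}.
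\]
For the $v$-component we find
\begin{align*}
N_1v&=2\omega^{-3}\Im\bigl(B_1g_{-1}+\tfrac12B_2g_{-2}\bigr)
=2\omega^{-3}\Im\bigl(\bar\gamma\bar\sigma vg_0+\bar\gamma\bar\lambda\sigma uv\bigr)\\
&=-\delta\omega^{-4}\bigl((2A+5)u+(A+1)v^2\bigr)v.
\end{align*}
For the $w$-component,
\[
N_1w=\frac{\gamma}{\ii\omega}\bigl(-B_{-1}g_2+B_1g_0+\tfrac12B_2g_{-1}+\tfrac13B_3g_{-2}\bigr),
\]
where
\begin{align*}
B_{-1}g_2&=2\gamma\lambda g_0w,&
B_1g_0&=2\delta(\omega^{-2}\sigma v^2+\gamma\lambda u+\bar\gamma g_0)w,\\
B_3g_{-2}&=4\bar\gamma uw,&
B_2g_{-1}&=(\omega^{-2}\bar\sigma\lambda u+|\sigma|^2\bar\gamma v^2)w.
\end{align*}
The terms containing $|\gamma|^2$ do not contribute to the real part of $N_1w/w$. Hence
\begin{align*}
\Re\frac{N_1w}{w}
&=\frac1\omega\Im\Bigl(-2\delta\gamma^2\lambda(u+v^2)+\frac{2\delta\gamma\sigma}{\omega^2}v^2+\frac{\gamma\lambda\bar\sigma}{2\omega^2}u\Bigr)\\
&=\frac{\delta(4A+1)}{4\omega^4}(u+2v^2).
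\end{align*}
Since $N_1u=2u\Re(N_1w/w)$, we obtain $\hat Y_1$.

\end{document}
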